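# Deterministic uniformly discrete forests with logarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ we construct deterministically a uniformly discrete set in $\mathbb R^n$ that meets every convex body $K$ of volume at least $C_n\log(2+\operatorname{diam}K)$. It is a dense forest with visibility $O(\varepsilon^{-(n-1)}\log\frac1\varepsilon)$, within one logarithm of the lower bound. A second set, given by a digit formula, has the same properties with $\log^{n-1}$ in place of $\log$. Finite unions of grids cannot do this in the plane: for uniformly discrete unions, the infimum of the visibility exponents is exactly $2$.

## 1. Introduction

Throughout, $n\ge 2$ and $d=n-1$. A set $F\subset\mathbb R^n$ is a *dense forest with visibility $V$* if, for all small $\varepsilon>0$, every segment of length $V(\varepsilon)$ passes within distance $\varepsilon$ of $F$. It is *uniformly discrete* if the distances between its points are bounded below. A *grid* is a translated lattice.

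A forest of finite density has $V(\varepsilon)\gg\varepsilon^{-d}$. Danzer asked whether a set of finite density can meet every convex body of volume one; such a set would attain this bound. Boshernitzan and Conway asked the same question for uniformly discrete sets (the "dead fly problem"). See the survey [1].

Adiceam, Solomon and Weiss [2] asked for forests that are at once explicit, uniformly discrete, and of visibility close to $\varepsilon^{-d}$. Shirandami [10] describes the state of the art as "fractured between the three properties". The best previous bounds are as follows, with $\eta>0$ arbitrary.

| Source | Dimension | Visibility | Uniformly discrete | Deterministic |
|---|---|---|---|---|
| Solomon–Weiss [11] | all | no bound | yes | yes |
| Adiceam–Solomon–Weiss [2], three grids | 2 | $\varepsilon^{-5-\eta}$ | yes | yes |
| Alon [3] | 2 | $\varepsilon^{-1}\exp\big(C\sqrt{\log(1/\varepsilon)}\big)$ | yes | no |
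| [2], [10], generic unions of grids | all | $\varepsilon^{-d-\eta}$ | no | no |
| Tsokanos [12] | all | $\varepsilon^{-d}\log\frac1\varepsilon\,(\log\log\frac1\varepsilon)^{1+\eta}$ | no | yes |
| Kashkan [7] | all | $\varepsilon^{-d}\log\frac1\varepsilon$ | no | no |

Alon remarks that his method extends to higher dimensions. He also suggested a sharper bound, whose validity is reported as doubtful in [12]. Kashkan's forest is obtained by adding points to a random base set. In his thesis [8] the base set can be taken uniformly discrete.

We obtain all three properties together.

**Theorem 1.** For every $n\ge2$ there are a constant $C$ and a set $F\subset\mathbb R^n$, with all distances at least $1$, that meets every convex body $K$ satisfying
$$\operatorname{vol}K\ge C\log(2+\operatorname{diam}K).$$
In particular, $F$ has visibility $O(\varepsilon^{-d}\log\frac1\varepsilon)$. The set $F$ is a bounded perturbation of a periodic subset of $\mathbb Z^n$. A deterministic algorithm computes the point attached to $m\in\mathbb Z^n$, to accuracy $\varepsilon$, in time polynomial in $1/\varepsilon$ and $\log(2+|m|)$.

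**Theorem 2.** The set defined by the digit formula (4.1) has all distances at least $1$, and meets every convex body $K$ satisfying
$$\operatorname{vol}K\ge C\log^{d}(2+\operatorname{diam}K).$$
It has visibility $O(\varepsilon^{-d}\log^d\frac1\varepsilon)$. In the plane this is $O(\varepsilon^{-1}\log\frac1\varepsilon)$.

The visibility bounds follow by taking $K$ to be a cylinder of radius $\varepsilon/2$ around a segment. Each construction uses one finite table, which depends only on $n$.

Theorem 1 improves the best uniformly discrete bound and the best deterministic bound. It matches Kashkan's bound, which is the best known with neither requirement. It also covers all convex bodies, which for $n\ge3$ is more than the forest property. We do not remove the last logarithm, so the problems of Danzer and Boshernitzan–Conway remain open.

Our third result concerns finite unions of grids, the class studied in [2] and [10]. In the plane, their visibility exponent can be arbitrarily close to $1$. We show that uniform discreteness raises this threshold to exactly $2$.

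**Theorem 3.**

1. If a uniformly discrete finite union of grids in $\mathbb R^2$ has visibility $V$, then $V(\varepsilon)\gg\varepsilon^{-2}$ for all small $\varepsilon$.
2. For every integer $s\ge2$ there is an explicit uniformly discrete union of $3(s+1)$ grids in $\mathbb R^2$ with visibility $O_s(\varepsilon^{-2-3/(s-1)})$.

**Methods and credit.** As in [3], Theorem 1 confines each point to a shrinking sequence of regions. The new ingredient is a lower bound on all long line averages of an associated density. This bound survives each refinement with a summable loss, so the same points serve infinitely many scales. We derandomise by the method of conditional expectations [9].

Theorem 2 combines the digit reversal of van der Corput and Halton with the idea, from Bambah and Woods [4], of using one periodic set for each shape of box. Here the reversal is done in blocks, and the binary digits of a point decide where the blocks end.

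Theorem 3 starts from the criterion for uniform discreteness in [2, §2].

## 2. Preliminaries

In Sections 2–4 all constants depend only on $n$. By John's theorem, for every convex body $K$ there are a point $z$ and a centred ellipsoid $E$ with
$$z+E\subset K\subset z+nE. \tag{2.1}$$
The shortest semi-axis of $E$ is then $\gg\operatorname{vol}K/(\operatorname{diam}K)^d$.

**Lemma 4 (the table).** Fix integers $T,A\ge1$ and let $P$ be sufficiently large. Consider at most $P^A$ subsets of $(\mathbb Z/P)^n$, each of size at least $P/A$. One can colour some of the points of $(\mathbb Z/P)^n$ with $T$ colours so that:

- distinct coloured points have sup-distance greater than $n$;
- each of the given subsets contains every colour.

*Proof.* Label the points independently and uniformly from $\{0,\dots,T\}$. Give a point colour $i\ge1$ if its label is $i$ and all other points within distance $n$ have label $0$. This ensures the first property.

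Each given subset contains at least $P/(A(4n+1)^n)$ points at mutual distances greater than $2n$. These receive colour $i$ independently, each with probability $(T+1)^{-(2n+1)^n}$. So the second property fails with probability at most $TP^A\exp(-cP)$, where $c=c(n,T,A)>0$. This is less than $1$ for large $P$. ∎

We always take the lexicographically first such colouring and lift it periodically to $\mathbb Z^n$.

## 3. Proof of Theorem 1

### 3.1. Opaque configurations

For each segment with endpoints in $\frac1{10}\mathbb Z^n$ and length in $[P/4,P/2]$, take the residues modulo $P$ of the integer points within sup-distance $1/2$ of it. This gives $O(P^{2n})$ sets, each of size at least $P/(4\sqrt n)$. Apply Lemma 4 to them with two colours, and fix $P\ge5$. Let $M\subset\mathbb Z^n$ be either colour class.

For $N$ a power of $2$, put
$$B_N=[-1/N,1/N]^n,\qquad \phi_N(x)=N^n\prod_{i=1}^n(1-N|x_i|)_+,\qquad L(N)=PN^{3n}.$$
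Thus $\phi_N$ is a probability density supported on $B_N$.

A *configuration of level $N$* is a family $(x_m)_{m\in M}$ in $N^{-1}\mathbb Z^n$ such that $x_m+B_N\subset m+B_1$ and $x_m-m$ is periodic under $5L(N)\mathbb Z^n$. Its *density* is
$$f=\sum_{m\in M}\phi_N(\cdot-x_m).$$
Write $\operatorname{av}_\ell f$ for the average of $f$ along a segment $\ell$. The configuration is *$c$-opaque* if $\operatorname{av}_\ell f\ge c$ for every segment of length at least $L(N)$. By subdivision, it suffices to check lengths in $[L(N),2L(N)]$.

The level-one configuration $x_m=m$ is $c_0$-opaque, with $c_0=3^{-n}/(10P)$. Indeed, let $\ell$ have length in $[P,2P]$, and round the endpoints of its central piece of length $P/3$ to $\frac1{10}\mathbb Z^n$. The table shows that this piece passes within sup-distance $0.55$ of a point of $M$. Hence $f\ge3^{-n}$ on a subsegment of $\ell$ of length $1/5$.

**Lemma 5.** Let $f$ be the density of a $c$-opaque configuration of level $N$, and let $S$ be a convex body of diameter at least $2L(N)$. Then $\int_Sf\ge2^{-n}c\operatorname{vol}S$.

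*Proof.* Let $[x,y]$ be a diameter of $S$ and put $S'=\frac12S+\frac12[x,y]\subset S$. Then $\operatorname{vol}S'\ge2^{-n}\operatorname{vol}S$. Every line parallel to $y-x$ that meets $S'$ meets it in a segment of length at least $L(N)$. Apply Fubini's theorem. ∎

### 3.2. Refinement

**Proposition 6.** There are constants $C_*,N_*$ with the following property. Let $N<N'$ be powers of $2$ with $N'\ge N_*$. Let $(x_m)$ be a $c$-opaque configuration of level $N$, where $c_0/2\le c\le c_0$. In time $(N')^{O(1)}$ one can compute a configuration $(x'_m)$ of level $N'$ such that:

- (a) $x'_m+B_{N'}\subset x_m+B_N$ for every $m$;
- (b) $(x'_m)$ is $(c-1/N')$-opaque;
- (c) every convex body $K$ with
$$8n^2L(N)\le\operatorname{diam}K\le(N')^{1/n},\qquad\operatorname{vol}K\ge C_*\log N'$$
contains one of the cubes $x'_m+B_{N'}$.

*Proof.* Write $H=N'$ and $L'=L(H)$.

**A random refinement.** The function $\phi_N$ is multilinear on each cell of $H^{-1}\mathbb Z^n$, so it equals its multilinear interpolant:
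$$\phi_N(x)=\sum_{y\in H^{-1}\mathbb Z^n}H^{-n}\phi_N(y)\,\phi_H(x-y).$$
The coefficients are nonnegative, and integration shows that they sum to $1$. If the coefficient of $y$ is positive, then $y+B_H\subset B_N$.

Put $x'_m=x_m+y$ with probability $H^{-n}\phi_N(y)$. Make these choices independently for the different classes of $M$ modulo $5L'\mathbb Z^n$, and extend periodically. Then (a) holds, and the new density $f'$ satisfies
$$\mathbb Ef'=f.$$

We use two families of test objects, taken modulo $5L'\mathbb Z^n$.

- A *test segment* has endpoints in $H^{-n-3}\mathbb Z^n$ and length in $[L'-1,2L'+1]$.
- A *test simplex* has vertices in $H^{-1}\mathbb Z^n$, diameter in $[2L(N),H]$, and volume at least $(4n^2)^{-n}C_*\log H$.

There are $H^{O(1)}$ test objects, with an exponent independent of $C_*$. The points $m$ for which $m+B_1$ meets a given test object are distinct modulo $5L'$. So the choices relevant to any one test object are independent.

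**Simplices.** Call a test simplex $S$ *empty* if no $x'_m$ lies in $S+B_H$. We have
$$\sum_m\mathbb P(x'_m\in S+B_H)\ge\sum_m\mathbb E\int_S\phi_H(x-x'_m)\,dx=\int_Sf.$$
By independence and Lemma 5, $S$ is empty with probability at most $\exp(-2^{-n}c\operatorname{vol}S)$. Choose $C_*$ so large that the expected number of empty test simplices is less than $1/2$.

**Segments.** For a test segment $\ell$, put $Z_m=\operatorname{av}_\ell\phi_H(\cdot-x'_m)$. For large $H$,
$$0\le Z_m\le\frac{2\sqrt n\,H^{n-1}}{L'-1}\le H^{-4}.$$
Let $W_\ell=\prod_m(1-H^2Z_m)$. Since $\sum_m\mathbb EZ_m=\operatorname{av}_\ell f\ge c$, we have $\mathbb EW_\ell\le\exp(-cH^2)$.

Call $\ell$ *bad* if $\operatorname{av}_\ell f'=\sum_m Z_m<c-1/(2H)$. Since $1-t\ge\exp(-t-t^2)$ on $[0,\frac12]$, a bad segment satisfies
$$W_\ell\ge\exp\Big(-(H^2+1)\sum_mZ_m\Big)\ge\exp(-cH^2+H/2-1)\ge2^{H/2}\,\mathbb EW_\ell .$$

**The deterministic choice.** Put
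$$\Phi=\#\{\text{empty test simplices}\}+2^{-H/2}\sum_\ell\frac{W_\ell}{\mathbb EW_\ell}.$$
For large $H$ we have $\mathbb E\Phi<1$. Fix the random choices one at a time, each time taking the first value that minimises the conditional expectation of $\Phi$. At the end $\Phi<1$, so no test simplex is empty and no test segment is bad.

Each term of $\Phi$ is a product of rational-valued functions of the individual choices. The $Z_m$ are integrals of piecewise polynomials with rational data. Hence all the conditional expectations can be computed exactly in time $H^{O(1)}$.

**Proof of (b).** The function $f'$ is Lipschitz with constant $\sqrt nH^{n+1}$. Rounding the endpoints of a segment of length in $[L',2L']$ gives a test segment. It changes the average of $f'$ by at most $nH^{-2}\le1/(2H)$.

**Proof of (c).** Take $z,E$ as in (2.1). The shortest semi-axis of $E$ is $\gg H^{1/n-1}$. So $B_H$ has radius $O(H^{-1/n})$ in the Euclidean norm with unit ball $E$.

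In that norm, inscribe a regular simplex in $z+\frac12E$. It contains $z+\frac1{2n}E$. Round its vertices to $H^{-1}\mathbb Z^n$. For large $H$, the resulting simplex $S$ satisfies
$$z+\tfrac1{4n}E\subset S,\qquad S+2B_H\subset z+E\subset K.$$
Thus $S$ contains a translate of $K/(4n^2)$, and is a test simplex. Some $x'_m$ lies in $S+B_H$, and then $x'_m+B_H\subset K$. ∎

### 3.3. Alternating the two colours

Let $N_0$ be a large power of $2$ and put $N_k=N_0^{(4n^2)^k}$. Using Proposition 6, refine the first colour class through the levels $1,N_1,N_3,\dots$, and the second through $1,N_2,N_4,\dots$. This is allowed because $\sum_k1/N_k\le c_0/2$.

For each coloured $m$, the nested cubes shrink to a point $y_m\in m+B_1$. Let $F$ be the set of these points. Coloured points have mutual sup-distance at least $3$, so all distances in $F$ are at least $1$.

The step producing level $N_k$ starts from a level $N\le N_{k-1}^{1/(4n^2)}$. For large $N_0$,
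$$8n^2L(N)\le8n^2PN_{k-1}^{3/(4n)}\le N_{k-1}^{1/n}.$$
By (c), $F$ meets every convex body of diameter $D\in[N_{k-1}^{1/n},N_k^{1/n}]$ and volume at least $C_*\log N_k$. In this range $\log N_k\le4n^3\log D$. These ranges cover all $D\ge N_0^{1/n}$. Bodies of smaller diameter have bounded volume, so increasing $C$ excludes them.

To compute $y_m$ to accuracy $\varepsilon$, run the construction up to a level $\varepsilon^{-O(1)}$ and reduce $m$ modulo the period of that level. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. The formula

Let $p_1<\dots<p_d$ be the first $d$ primes greater than $4^n$. Digits are numbered $1,2,\dots$ from the least significant. Negative integers are expanded $p$-adically.

**Block reversal.** For a finite or infinite set $T=\{t_1<t_2<\cdots\}$ of positive integers, put $t_0=0$ and
$$\operatorname{rev}_T(s)=t_{i-1}+t_i+1-s\qquad(t_{i-1}<s\le t_i).$$
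To an infinite binary word $w=w_1w_2\cdots$ we attach two such sets:

- $T_0(w)$ consists of the position of the first $1$ in $w$;
- $T_1(w)$ consists of the numbers $\sum_{j\le k}w_j2^{k-j}$, for all $k$ with $w_k=1$.

Both are empty for the zero word. For example, $T_1(1010001\cdots)=\{1,5,81,\dots\}$.

**Colours.** A colour is a tuple
$$\tau=\big(\sigma,\kappa,U,(I_e,J_e)_{e=1}^g\big),$$
where $\sigma\in\{0,1\}$, $\kappa\in\{0,\dots,nd\}$, $0\le g\le d$, and $U,I_e,J_e$ are nonempty subsets of $\{1,\dots,n\}$. Apply Lemma 4 with these colours to the affine lines of $(\mathbb Z/P)^n$, for a large prime $P>p_d$.

**Points.** Let $m\in\mathbb Z^n$ have colour $\tau$, and write $u_e=|I_e|$ and $v_e=|J_e|$.

1. Interleave the binary digits of the $m_i$, $i\in U$, into one stream. Deal this stream cyclically into $d$ words $w^1,\dots,w^d$. Put $T^e=T_\sigma(w^e)$.
2. For $e\le g$, expand the $p_e$-adic integers $m_i+\kappa(1+p_e+p_e^2+\cdots)$, $i\in I_e$, in base $p_e^{v_e}$. Their $s$-th digits form an element of $\{0,\dots,p_e^{v_e}-1\}^{I_e}$.
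3. That set has the same size as $\{0,\dots,p_e^{u_e}-1\}^{J_e}$. Match the two sets in lexicographic order. Let $a^e_s(m)$ be the resulting element, regarded as a vector of $\mathbb Z^n$ supported on $J_e$.

Our set consists of the points
$$y(m)=m+\sum_{e=1}^g\Psi_e(m),\qquad\Psi_e(m)=\sum_{1\le s\le\sup T^e}p_e^{-u_es}\,a^e_{\operatorname{rev}_{T^e}(s)}(m), \tag{4.1}$$
for all coloured $m$. The inner sum is zero if $T^e$ is empty. Since $y(m)\in m+[0,d]^n$, all distances are at least $1$.

The purpose of the block reversal is this. A single congruence condition on $m$ forces a block to end at a prescribed position $t$ and the next block to be very long. The first $t$ digits of $\Psi_e$ can then be prescribed by another congruence. The digits that follow come from very high digits of $m$, so they are constant near a given convex body.

### 4.2. The hitting property

Let $K$ be a convex body, put $D=2+\operatorname{diam}K$, and suppose $\operatorname{vol}K\ge C\log^dD$. Take $z,E$ as in (2.1). Let $R$ be the least power of $2$ with $R\ge C_1\log D$. We fix $C_1$, independently of the large constant $C$, so that
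$$R>2+n\log D,\qquad2^{R-1}>D+n,\qquad[-d2^{-R},d2^{-R}]^n\subset\tfrac12E. \tag{4.2}$$

**Step 1: a box in a lattice basis.** Let $\|\cdot\|_E$ be the norm with unit ball $E$. By reduction theory [5], $\mathbb Z^n$ has a basis $b_1,\dots,b_n$ with $\prod_i\|b_i\|_E\ll1/\operatorname{vol}E$. Put
$$\Gamma=4^nP\prod_{e=1}^dp_e^{2n},\qquad\lambda_i=\frac1{2n\Gamma\|b_i\|_E},$$
and order the basis so that $\lambda_1\ge\dots\ge\lambda_n$. Then
$$z+\sum_i[0,\Gamma\lambda_i]\,b_i\subset z+\tfrac12E. \tag{4.3}$$
In particular $\lambda_1\le D$. For $C$ large we have $\prod_i\lambda_i\ge R^d$.

Let $\xi_1,\dots,\xi_n$ be the dual basis of integral linear forms. Let $r\ge1$ be the number of $i$ with $\lambda_i\ge1$.

**Step 2: matching long sides with short sides.** Define nonnegative numbers $\alpha_1,\dots,\alpha_r$ and $\beta_1,\dots,\beta_{n-r}$ by
$$\log\lambda_i=\sum_{u=i}^r\frac{\alpha_u}u\quad(i\le r),\qquad-\log\lambda_{n+1-j}=\sum_{v=j}^{n-r}\frac{\beta_v}v\quad(j\le n-r).$$
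Summing gives $\sum\alpha_u\le n\log D$ and $\sum\alpha_u-\sum\beta_v\ge d\log R$. Let $\alpha_{u_0}$ be the largest of the $\alpha_u$, and put
$$\gamma=\min(d\log R,\ \alpha_{u_0}),\qquad\alpha'_u=\alpha_u-\gamma\mathbf 1_{u=u_0}.$$
Then $\alpha'_u\ge0$ and $\sum\alpha'_u\ge\sum\beta_v$.

Lay intervals of lengths $\alpha'_1,\dots,\alpha'_r$ end to end from $0$, and do the same with the $\beta_v$. Their endpoints cut $[0,\sum\beta_v]$ into $g\le d$ pieces of positive length, with $g=0$ if $r=n$. Say piece $e$ has length $x_e$, and lies in the $u_e$-th interval of the first family and the $v_e$-th of the second. Then
$$\sum_{e\ge1:\,u_e=u}x_e\le\alpha'_u,\qquad\sum_{e\ge1:\,v_e=v}x_e=\beta_v. \tag{4.4}$$

Let $t_e$ be the least odd integer with $t_e\ge x_e/(u_ev_e\log p_e)$. Thus
$$t_e\le2+\alpha_{u_0}/\log p_e<R. \tag{4.5}$$
Define
$$k=\Big\lfloor\frac\gamma{d\log2}\Big\rfloor+2,\qquad q_0=2^{\lceil dk/u_0\rceil},\qquad q_e=p_e^{v_et_e},\qquad h_e=p_e^{u_et_e}.$$
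These satisfy
$$q_0\le4^n\exp(\gamma/u_0),\qquad q_e\le p_e^{2n}\exp(x_e/u_e),\qquad h_e\ge\exp(x_e/v_e). \tag{4.6}$$

**Step 3: the colour.** A basis of $\mathbb Z^n$ stays independent modulo every prime. So we can choose sets of coordinates as follows:

- $U$, of size $u_0$, on which the minor of $b_1,\dots,b_{u_0}$ is odd;
- $I_e$, of size $u_e$, on which the minor of $b_1,\dots,b_{u_e}$ is prime to $p_e$;
- $J_e$, of size $v_e$, on which the minor of $\xi_{n+1-v_e},\dots,\xi_n$ is prime to $p_e$.

Take $\sigma=1$ if $\gamma=d\log R$, and $\sigma=0$ otherwise.

It remains to choose $\kappa$. Let $\mathcal Q$ be the set of integer points in the smallest axis-parallel box containing $K-[0,d]^n$. For $p=p_e$, replacing $m_i$ by $m_i+1$ changes a base-$p$ digit of $m_i+\kappa(1+p+\cdots)$ beyond the $R$-th only if
$$m_i+1+\kappa\frac{p^R-1}{p-1}\equiv0\pmod{p^R}.$$
Solutions for two different values of $\kappa$ are at least $p^{R-1}>D+n$ apart, which exceeds the side lengths of $\mathcal Q$. So each pair $(e,i)$ rules out at most one of the $nd+1$ values of $\kappa$. Choose a value that is not ruled out. Then
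$$a^e_s(m)\text{ is independent of }m\in\mathcal Q\text{ for all }s>R. \tag{4.7}$$
This specifies the colour $\tau$.

**Step 4: the blocks.** The first $k$ letters of all the words $w^e$ can be prescribed by fixing $m_i\bmod q_0$ for $i\in U$. We prescribe them as follows.

If $\sigma=0$, then $\gamma=\alpha_{u_0}$, and (4.5) gives $t_e\le k$. Put the first $1$ of $w^e$ in position $t_e$. Then $T^e=\{t_e\}$.

If $\sigma=1$, then $k=\log_2R+2$. Let $w^e$ begin with the binary expansion of $t_e$, most significant digit first. Follow it with zeros, and with a $1$ in position $k$. As $t_e$ is odd, it belongs to $T^e$. The next element of $T^e$ is a fixed number $t'_e\ge2^{k-1}=2R$, and all earlier elements are fixed too. For $t_e<s\le R$ we have
$$\operatorname{rev}_{T^e}(s)=t_e+t'_e+1-s>R.$$

Now let $m\in\mathcal Q$ have colour $\tau$ and the prescribed residues modulo $q_0$. In either case the sum defining $\Psi_e(m)$ splits into three parts.

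- The terms $s\le t_e$ depend only on the residues $m_i\bmod q_e$, $i\in I_e$. Since $\operatorname{rev}_{T^e}$ is a fixed permutation of $\{1,\dots,t_e\}$, these residues can be chosen to make the sum of these terms any given element of
$$\Delta_e=h_e^{-1}\{0,\dots,h_e-1\}^{J_e}.$$
- The terms $t_e<s\le R$ sum to a fixed vector $c_e\in[0,h_e^{-1}]^n$, by (4.7). If $\sigma=0$, then $c_e=0$.
- The terms $s>R$ sum to a vector of sup-norm at most $2^{-R}$.

**Step 5: the short sides.** We claim that there are $\delta_e\in\Delta_e$ such that $\delta=\sum_e(c_e+\delta_e)$ satisfies
$$\xi_i(\delta-z)\in[0,\lambda_i]+\mathbb Z\qquad(i>r). \tag{4.8}$$
By the choice of $J_e$, the map $\delta_e\mapsto(\xi_{n+1-j}(\delta_e))_{j\le v_e}$ is a bijection from $\Delta_e$ onto $(h_e^{-1}\mathbb Z/\mathbb Z)^{v_e}$. We choose these values for $j=1,\dots,n-r$ in turn.

At stage $j$, the vectors $\delta_e$ with $v_e<j$ are already determined. The values $\xi_{n+1-j}(\delta_e)$ with $v_e\ge j$ are free. The $h_e$ are pairwise coprime, so the sum of these values ranges over $H_j^{-1}\mathbb Z/\mathbb Z$, where $H_j=\prod_{v_e\ge j}h_e$. By (4.4) and (4.6), $H_j^{-1}\le\lambda_{n+1-j}$. This proves the claim. Note that $\delta\in[0,d]^n$.

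**Step 6: the long sides.** Choose $m^0\in\mathbb Z^n$ with $\xi_i(m^0+\delta-z)\in[0,1)$ for all $i$. We look for $m=m^0+\sum_ik_ib_i$ satisfying the following conditions.

| Condition on $m$ | Modulus | Rank |
|---|---|---|
| it has colour $\tau$ | $P$ | $1$ |
| it gives the words of Step 4 | $q_0$ | $u_0$ |
| it has the residues producing $\delta_e$ $(1\le e\le g)$ | $q_e$ | $u_e$ |

The moduli are pairwise coprime. A condition of modulus $q$ and rank $u$ can be met by choosing $k_1,\dots,k_u$ modulo $q$, whatever the other $k_i$ are. For the colour, this holds because every line modulo $P$ contains every colour. For the other conditions, it follows from the choice of $U$ and $I_e$.

Let $N_i$ be the product of the moduli of rank at least $i$. We take $0\le k_i<N_i$, so that $k_i$ is determined by its residues to those moduli. Treat the conditions in order of decreasing rank. When a condition of rank $u$ is reached, all $k_i$ with $i>u$ are determined, so the condition can be met. Hence such an $m$ exists.

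For $i>r$ we have $N_i=1$. For $i\le r$, (4.4) and (4.6) give
$$N_i\le\Gamma\exp\Big(\sum_{u=i}^r\alpha_u/u\Big)=\Gamma\lambda_i.$$
Together with (4.8), this shows that $\xi_i(m+\delta-z)\in[0,\Gamma\lambda_i]$ for every $i$. By (4.3), $m+\delta\in z+\frac12E\subset K$. In particular $m\in\mathcal Q$.

Step 4 now gives $\|y(m)-m-\delta\|_\infty\le d2^{-R}$. By (4.2), $y(m)\in z+E\subset K$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

In this section constants may depend on the grids. We write $L^*$ for the dual of a lattice $L$, and $\|t\|$ for the distance from $t\in\mathbb R$ to $\mathbb Z$.

### 5.1. The lower bound

Let $F=\bigcup_{i=1}^k(L_i+g_i)\subset\mathbb R^2$ be uniformly discrete. We first show that for every large $Q$ there are a unit vector $u$ and nonzero vectors $\xi_i\in L_i^*$ with
$$|\xi_i|\ll Q,\qquad|\xi_i\cdot u|\ll Q^{-2}\qquad(1\le i\le k). \tag{5.1}$$

If $L_i^*\cap L_j^*=\{0\}$, then $L_i+L_j$ is dense by Kronecker's theorem, contradicting uniform discreteness. So the two-dimensional rational vector spaces $W_i=\mathbb QL_i^*$ meet pairwise nontrivially.

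Such spaces either share a line or span a space of dimension three. Indeed, suppose $W_1\ne W_2$ meet in the line $l$ and some $W_j$ does not contain $l$. Every $W_i$ not containing $l$ meets $W_1$ and $W_2$ in different lines, so it lies in $W_1+W_2$. Every $W_i$ containing $l$ meets $W_j$ in another line, so it also lies in $W_1+W_2$.

If the $W_i$ share a line, take all $\xi_i$ equal to a nonzero vector of $\bigcap_iL_i^*$, and take $u$ perpendicular to it. This gives (5.1).

Otherwise $\sum_iL_i^*=A\mathbb Z^3$ for a surjective linear map $A:\mathbb R^3\to\mathbb R^2$ that is injective on $\mathbb Z^3$. Let the unit vector $\omega$ span its kernel. The preimage of $L_i^*$ in $\mathbb Z^3$ has finite index in $\mathbb Z^3\cap h_i^\perp$, for some nonzero $h_i\in\mathbb Z^3$. After replacing $h_i$ by a multiple, we have $A(h_i\times m)\in L_i^*$ for all $m\in\mathbb Z^3$. Also $h_i\cdot\omega\ne0$, because $A(h_i^\perp)=\mathbb R^2$.

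By Minkowski's theorem there is a nonzero $m\in\mathbb Z^3$ with $|m|\ll Q$ and $|m\cdot\omega|\le Q^{-2}$. For large $Q$ it is parallel to no $h_i$. So $\xi_i=A(h_i\times m)$ is nonzero and has length $\ll Q$.

The image of $A^{\mathsf T}$ is $\omega^\perp$, so we can write $m-(m\cdot\omega)\omega=A^{\mathsf T}u'$ with $|u'|\asymp|m|$. Then
$$|\xi_i\cdot u'|=|m\cdot\omega|\,|(h_i\times m)\cdot\omega|\ll Q^{-2}|m|.$$
Taking $u=u'/|u'|$ proves (5.1).

Now choose $x\in\mathbb R^2$ with $\|\xi_i\cdot(x-g_i)\|\ge1/(4k)$ for all $i$. This is possible because each inequality fails on a set of density $1/(2k)$. For a small constant $c>0$ and $|t|\le cQ^2$, we get
$$\|\xi_i\cdot(x+tu-g_i)\|\ge1/(8k).$$
Every $y\in L_i+g_i$ has $\xi_i\cdot(y-g_i)\in\mathbb Z$. So this segment, of length $2cQ^2$, is at distance $\gg1/Q$ from $F$. Taking $Q$ to be a small constant times $1/\varepsilon$ proves part 1. ∎

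### 5.2. The construction

Let $\theta=2^{1/3}$ and
$$A(x_0,x_1,x_2)=(x_1-\theta x_0,\ x_2-\theta^2x_0).$$
The kernel of $A$ is spanned by $\omega=(1,\theta,\theta^2)$, so $A$ is injective on $\mathbb Z^3$. Taking norms in $\mathbb Q(\theta)$ gives
$$|m\cdot\omega|\gg|m|^{-2}\qquad(m\in\mathbb Z^3\setminus\{0\}). \tag{5.2}$$
For integers $0\le a\le2$ and $0\le b\le s$, put $h_{ab}=(1,a,b)$ and define $L_{ab}$ by
$$L_{ab}^*=A(\mathbb Z^3\cap h_{ab}^\perp)=\begin{pmatrix}1+a\theta&b\theta\\a\theta^2&1+b\theta^2\end{pmatrix}\mathbb Z^2 .$$
Number these lattices $L_1,\dots,L_{3(s+1)}$, and translate $L_i$ by $g_i=i(\pi,\pi^2)$. Let $F$ be the union.

**Uniform discreteness.** For $i\ne j$, the vector $\xi=A(h_i\times h_j)$ is nonzero, has algebraic coordinates, and lies in $L_i^*\cap L_j^*$. Since $\pi$ is transcendental, $\|\xi\cdot(g_i-g_j)\|>0$. The two grids are at distance at least $\|\xi\cdot(g_i-g_j)\|/|\xi|$ from each other.

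**Visibility.** We use the planar flatness theorem [6]: if a convex body misses a grid $L+g$, then some nonzero $\xi\in L^*$ varies by at most $3$ on it.

Suppose a segment of length $V$ and unit direction $u$ is at distance at least $\varepsilon$ from $F$. Put $Q=1/\varepsilon$ and $\ell=A^{\mathsf T}u$, so that $|\ell|\asymp1$ and $\ell\perp\omega$. Apply flatness to the closed $\varepsilon/2$-neighbourhood of the segment. We obtain primitive vectors $x_{ab}\in\mathbb Z^3\cap h_{ab}^\perp$ with
$$|x_{ab}|\ll Q,\qquad|\ell\cdot x_{ab}|\ll1/V.$$
The determinant of any three of them is $O(Q^2/V)$. So either $V\ll Q^2$, and we are done, or they are all perpendicular to one primitive integer vector $m=(m_0,m_1,m_2)$. In that case
$$m\times h_{ab}=\nu_{ab}\,x_{ab},$$
where the integer $\nu_{ab}$ divides both $m_1-am_0$ and $m_2-bm_0$.

We claim that $|\nu_{ab}|\ll|m|^{1/s}$ for three linearly independent vectors $h_{ab}$. If $m_0=m_1=0$, then every $|\nu_{ab}|$ equals $1$. Otherwise $m_1-am_0\ne0$ for at least two values of $a$. Fix such an $a$.

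Since $m$ is primitive, each $\nu_{ab}$ is coprime to $m_0$. Hence $\gcd(\nu_{ab},\nu_{ab'})$ divides $b-b'$. All the $\nu_{ab}$ divide $m_1-am_0$, so
$$\prod_{b=0}^s|\nu_{ab}|\ll|m|.$$
The two smallest factors are therefore $\ll|m|^{1/s}$. Doing this for two values of $a$ gives four vectors $h_{ab}$ that span $\mathbb R^3$, which proves the claim.

For the three vectors $h$ of the claim,
$$|m\times h|\ll|m|^{1/s}Q,\qquad|(\ell\times m)\cdot h|=|\ell\cdot(m\times h)|\ll|m|^{1/s}/V.$$
They form a basis, so $|m|\ll Q^{s/(s-1)}$ and $|\ell\times m|\ll|m|^{1/s}/V$. Since $\ell\perp\omega$, (5.2) gives
$$|m|^{-2}\ll|m\cdot\omega|\ll|\ell\times m|\ll|m|^{1/s}/V.$$
Thus $V\ll|m|^{2+1/s}\ll Q^{2+3/(s-1)}$. This proves part 2. ∎
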